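\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\opt}{OPT}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vone}{\vec{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Simpler Parallel Solver for Positive Linear Programs via\\ a Fixed-Point Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang, Mahoney, Mohan, and Rao that packing and covering linear programs with $N$ non-zero coefficients can be solved to relative error $\epsilon$ in $\tilde{O}(1/\epsilon^2)$ distributed iterations and $\tilde{O}(N/\epsilon^2)$ work.
The algorithm repeats the coordinatewise assignments $y\leftarrow(Ax)^p$ and $x\leftarrow x/(A^Ty)^{1/p}$.
It is deterministic, and one run of $O(\log^2N/\epsilon^2)$ iterations solves both programs.
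The analysis takes about a page, and its only tools are weak duality and the Jensen, H\"older, and AM--GM inequalities.
It needs no smoothness estimate, gradient truncation, regret bound, or search for the optimal value.
\end{abstract}

\section{Introduction}

A non-negative matrix $A\in\R^{m\times n}_{\geq0}$ defines a packing linear program (LP) in standard form,
\begin{equation}
\label{eq:pack}
\max_{x\geq0}\{\vone^Tx:Ax\leq\vone\},
\end{equation}
together with its dual covering LP,
\begin{equation}
\label{eq:cover}
\min_{y\geq0}\{\vone^Ty:A^Ty\geq\vone\}.
\end{equation}
A zero row can be deleted, and a zero column makes~\eqref{eq:pack} unbounded, so we assume that $A$ has neither.
Let $\opt$ be the common value of the two programs, and let $N\geq\max\{m,n\}$ count the non-zero entries of $A$.
A \emph{$(1-\epsilon)$-approximation} for~\eqref{eq:pack} is a feasible $x$ of value at least $(1-\epsilon)\opt$.
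A \emph{$(1+\epsilon)$-approximation} for~\eqref{eq:cover} is a feasible $y$ of cost at most $(1+\epsilon)\opt$.

Wang, Mahoney, Mohan, and Rao~\cite[Theorems 1.1 and 1.2]{WMMR} showed that $(1\pm O(\epsilon))$-approximations can be found, with probability at least $9/10$, in $\tilde{O}(1/\epsilon^2)$ distributed iterations and $\tilde{O}(N/\epsilon^2)$ work.
Here $\tilde{O}$ suppresses factors polylogarithmic in $N$ and $1/\epsilon$.
The purpose of this paper is to prove their result, in a slightly stronger form, using a different algorithm that needs very little analysis.

\subsection{Overview of Earlier Methods}

A solver is \emph{width-independent} if its iteration count does not grow polynomially with the range of the entries of $A$.
The first parallel solver of this kind, due to Luby and Nisan~\cite{LN}, takes $\tilde{O}(1/\epsilon^4)$ iterations.
Allen-Zhu and Orecchia~\cite{AO} reached $\tilde{O}(1/\epsilon^3)$ by analyzing a truncated multiplicative step as both gradient descent and mirror descent.
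Wang et al.~\cite{WMMR} added a random choice among buckets of coordinates to this analysis. For covering, they also use a martingale bound and a repair step.
It was later observed in~\cite{DO} that small changes to~\cite{AO} already give $\tilde{O}(1/\epsilon^2)$.
Table~\ref{tab:times} lists these and later bounds.

The simplest earlier proofs of the $\tilde{O}(1/\epsilon^2)$ bound that we know are the following two.
The first is due to Mahoney, Rao, Wang, and Zhang~\cite{MRWZ}, and it has a concise exposition and an $\ell_p$ version by Jambulapati, Li, and Tian~\cite[Section 4]{JLT}.
It reduces the LP to a decision problem by binary search and takes truncated gradient steps, normalized by a global sum.
A Taylor expansion shows that a potential is monotone, and the algorithm stops with either a primal or a dual certificate.
The second, by Diakonikolas and Orecchia~\cite{DO}, is distributed and solves both LPs in one run.
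It first scales and truncates the matrix.
It then combines a second-order local smoothness lemma with an inductive bound on the optimality gap of dual averaging with truncated gradients.

Very recently, Diakonikolas and Kornowski~\cite{DK} obtained a parallel solver with $\tilde{O}(1/\epsilon)$ iterations.
They apply a variant of mirror-prox to a logarithmic reformulation of the problem, with a specially constructed regularizer and an inner iterative solver for the proximal steps.
Their bound is better than ours and their argument is considerably longer.
We make no attempt to match it.

\begin{table}[t]
\centering
\small
\begin{tabular}{l|c|l}
 & Iterations & Notes\\
\hline\hline
Luby and Nisan~\cite{LN} & $\tilde{O}(1/\epsilon^4)$ & \\
Allen-Zhu and Orecchia~\cite{AO} & $\tilde{O}(1/\epsilon^3)$ & \\
Wang et al.~\cite{WMMR} & $O(\log^2N\log(1/\epsilon)/\epsilon^2)$ & randomized\\
Mahoney et al.~\cite{MRWZ} & $O(\log^2(N/\epsilon)/\epsilon^2)$ & per guess of $\opt$\\
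Diakonikolas and Orecchia~\cite{DO} & $O(\log^2(N/\epsilon)/\epsilon^2)$ & \\
Diakonikolas and Kornowski~\cite{DK} & $O(\log N\log(N/\epsilon)/\epsilon)$ & with inner solver\\
This paper & $O(\log^2N/\epsilon^2)$ &
\end{tabular}
\caption{Width-independent parallel solvers for packing and covering LPs. In each case an iteration costs $\tilde{O}(N)$ work.}
\label{tab:times}
\end{table}

\subsection{Main Results}

We use the usual distributed model, in which variable $i$ and constraint $j$ can exchange messages when $A_{ji}>0$, and everyone knows $m$, $n$, and $\epsilon$.
As in~\cite{WMMR}, work counts operations on real numbers, including exponentials and logarithms.
Throughout, $\epsilon\in(0,1]$.

\begin{theorem}
\label{thm:main-pack}
A deterministic algorithm computes a $(1-\epsilon)$-approximation for the packing LP in $T=O(\log(2m)\log(2n)/\epsilon^2)$ distributed iterations and $O(NT)$ total work.
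\end{theorem}

\begin{theorem}
\label{thm:main-cover}
The same run of the algorithm, within the same bounds, also computes a $(1+\epsilon)$-approximation for the covering LP.
\end{theorem}

These imply Theorems 1.1 and 1.2 of~\cite{WMMR}.
They also remove the failure probability and the factor $\log(1/\epsilon)$ in the explicit bound of that paper.

\subsection{Main Techniques}

The $\tilde{O}(1/\epsilon^2)$ proofs above control a smoothed objective by an estimate that holds only near the current point.
They must therefore truncate the gradient, choose a safe step size, and account for both.
We use instead an upper bound from Jensen's inequality that holds on the whole non-negative orthant and can be minimized exactly.
The resulting step has no error terms.

The individual ingredients have precedents.
The objective behind our iteration,
\begin{equation}
\label{eq:F}
F(x)=-\vone^Tx+\frac1{p+1}\sum_{j=1}^m(Ax)_j^{p+1},
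\end{equation}
and the use of the averaged vectors $(Ax)^p$ as a covering solution both appear in~\cite{DO}, which is the closest earlier work.
Deducing dual feasibility from the bounded growth of each primal coordinate is an idea used in~\cite{AO,WMMR,MRWZ}.
Deriving multiplicative updates from Jensen's inequality is a standard majorization--minimization device in tomography~\cite{DP} and non-negative matrix factorization~\cite{LS}; F\'evotte and Idier~\cite{FI} obtain updates with fractional exponents in this way.
Finally, averaging a fixed-point iteration and telescoping a product is how Cohen, Cousins, Lee, and Yang~\cite{CCLY} approximate the John ellipsoid.

What we add is the observation that the exact majorization--minimization step for~\eqref{eq:F}, from a suitable starting point, is already a width-independent solver, and that it proves its own primal--dual guarantee through Lemmas~\ref{lem:load} and~\ref{lem:cap} below.

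\section{Simpler Parallel Solver for Packing LPs and Covering LPs}

This section states the algorithm and one guarantee for each of its two outputs, and it derives the main theorems from them.
The guarantees are proved in Sections~\ref{sec:pack} and~\ref{sec:cover}.

\subsection{Algorithm and Guarantee for Packing LPs}

The solver is Algorithm~\ref{alg:main}.
We write $x_k[i]$ for coordinate $i$ of the $k$-th iterate.
The index $i$ always ranges over columns and $j$ over rows, and each assignment is made for all coordinates in parallel.
Since $A$ has no zero row or column, all the vectors computed are strictly positive, so every division is defined.

\begin{algorithm}[ht]
\caption{Fixed-Point Packing and Covering LP Solver}
\label{alg:main}
\textbf{Input}: $A\in\R^{m\times n}_{\geq0}$, integers $p,T\geq1$\qquad
\textbf{Output}: $x\in\R^n_{\geq0}$, $y\in\R^m_{\geq0}$
\begin{algorithmic}[1]
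\State $u[i]\leftarrow\big(\sum_jA_{ji}^{p+1}\big)^{-1/p}$ and $x_0[i]\leftarrow u[i]/n$
\For{$k=0$ to $T-1$}
\State $y_k[j]\leftarrow(Ax_k)_j^p$
\State $x_{k+1}[i]\leftarrow x_k[i]\big/(A^Ty_k)_i^{1/p}$ \label{step:update}
\State $\hat{x}_k[i]\leftarrow x_k[i]\big/\max\{(Ax_k)_j:A_{ji}>0\}$ \Comment{used only for the output} \label{step:scale}
\EndFor
\State $\bar{x}\leftarrow\frac1T\sum_{k=0}^{T-1}\hat{x}_k$ and $\bar{y}\leftarrow\frac1T\sum_{k=0}^{T-1}y_k$
\State \Return $x=\bar{x}$ and $y=n^{p/T}\,\bar{y}$
\end{algorithmic}
\end{algorithm}

The first guarantee says that the packing output is feasible and, for large $p$, worth nearly as much as $\bar{y}$ costs.

\begin{theorem}
\label{thm:pack}
Algorithm~\ref{alg:main} satisfies $A\bar{x}\leq\vone$ and $\vone^T\bar{y}\leq m^{1/(p+1)}\,\vone^T\bar{x}$.
\end{theorem}

\subsection{Guarantee for Covering LPs and the Main Theorems}

The second guarantee says that $\bar{y}$ is nearly feasible when $T$ is much larger than $p\log n$.

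\begin{theorem}
\label{thm:cover}
Algorithm~\ref{alg:main} satisfies $A^T\bar{y}\geq n^{-p/T}\,\vone$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main-pack} and~\ref{thm:main-cover}]
Take $p=\lceil3\ln(2m)/\epsilon\rceil$ and $T=\lceil3p\ln(2n)/\epsilon\rceil$.
Then $m^{1/(p+1)}n^{p/T}\leq e^{2\epsilon/3}\leq2^\epsilon\leq1+\epsilon$.
By Theorems~\ref{thm:pack} and~\ref{thm:cover}, the outputs $x$ and $y$ are feasible, and with weak duality we get
\[
\vone^Tx\leq\opt\leq\vone^Ty\leq(1+\epsilon)\,\vone^Tx .
\]
Hence $\vone^Tx\geq\opt/(1+\epsilon)\geq(1-\epsilon)\opt$ and $\vone^Ty\leq(1+\epsilon)\opt$.

For the cost, note that variable $i$ computes $x_0[i]$ from its own column.
In iteration $k$ it sends $x_k[i]$ to its constraints, and each constraint $j$ replies with $(Ax_k)_j$ and $y_k[j]$.
Everything else, including the averaging, is local.
An iteration thus takes two rounds of messages and $O(N)$ work, and it has parallel depth $O(\log(2N))$.
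\end{proof}

\subsection{Discussion of the Ideas Behind the Proofs}

Step~\ref{step:update} shrinks a variable whose covering constraint is over-satisfied and enlarges a variable whose covering constraint is violated.
The analysis uses this step only through the identity
\begin{equation}
\label{eq:key}
(A^Ty_k)_i=\left(\frac{x_k[i]}{x_{k+1}[i]}\right)^p .
\end{equation}
Within one iteration, \eqref{eq:key} cancels the coefficients produced by Jensen's inequality, which gives Theorem~\ref{thm:pack}.
Across iterations, the right side of~\eqref{eq:key} telescopes.
A covering constraint that is badly violated on average therefore forces its packing variable to grow by a large factor.
No variable can grow to more than $n$ times its initial value, which gives Theorem~\ref{thm:cover}.

\section{Analysis for Packing LPs: Proof of Theorem~\ref{thm:pack}}
\label{sec:pack}

We first bound the loads $(Ax_k)_j$ in terms of the value of $x_k$.

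\begin{lemma}
\label{lem:load}
For $0\leq k\leq T$, we have $\sum_j(Ax_k)_j^{p+1}\leq\vone^Tx_k$.
\end{lemma}

\begin{proof}
We apply Jensen's inequality to $t\mapsto t^{p+1}$.
For $x_0$, uniform weights and the identity $\sum_jA_{ji}^{p+1}=u[i]^{-p}$ give
\[
\sum_j\Big(\frac1n\sum_iA_{ji}u[i]\Big)^{p+1}
\leq\frac1n\sum_iu[i]^{p+1}\sum_jA_{ji}^{p+1}
=\frac1n\sum_iu[i]=\vone^Tx_0 .
\]
For the later iterates, fix $k<T$ and a row $j$.
The weights $A_{ji}x_k[i]/(Ax_k)_j$ sum to $1$ over $i$, so every $z\geq0$ satisfies
\[
\left(\frac{(Az)_j}{(Ax_k)_j}\right)^{p+1}
=\left(\sum_i\frac{A_{ji}x_k[i]}{(Ax_k)_j}\cdot\frac{z[i]}{x_k[i]}\right)^{p+1}
\leq\sum_i\frac{A_{ji}x_k[i]}{(Ax_k)_j}\left(\frac{z[i]}{x_k[i]}\right)^{p+1}.
\]
Multiplying by $(Ax_k)_j^{p+1}=(Ax_k)_j\,y_k[j]$ and summing over $j$, we obtain
\begin{equation}
\label{eq:jensen}
\sum_j(Az)_j^{p+1}\leq\sum_i(A^Ty_k)_i\left(\frac{z[i]}{x_k[i]}\right)^pz[i].
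\end{equation}
For $z=x_{k+1}$, the right side equals $\vone^Tx_{k+1}$ by~\eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Both claims are linear, so it suffices to prove them for each pair $(\hat{x}_k,y_k)$ and then average.
Let $v=Ax_k$.
Whenever $A_{ji}>0$, Step~\ref{step:scale} gives $\hat{x}_k[i]\leq x_k[i]/v[j]$.
Hence $(A\hat{x}_k)_j\leq(Ax_k)_j/v[j]=1$ for every $j$.
Next,
\[
m^{-1/(p+1)}\,\vone^Ty_k
=m^{-1/(p+1)}\sum_jv[j]^p
\leq\|v\|_{p+1}^p
\leq\frac{\vone^Tx_k}{\|v\|_{p+1}}
\leq\vone^T\hat{x}_k .
\]
The first inequality is H\"older's, and the second is Lemma~\ref{lem:load}.
The third holds because every denominator in Step~\ref{step:scale} is a coordinate of $v$, and so is at most $\|v\|_{p+1}$.
\end{proof}

\noindent
\textbf{Remark.}
The solver of~\cite{WMMR} has the additional property that its smoothed objective never increases.
The same is true here, although the proof does not need it.
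Substituting~\eqref{eq:jensen} into~\eqref{eq:F} bounds $F(z)$ from above by a separable convex function of $z$, with equality at $z=x_k$.
The $i$-th partial derivative of this function is $(A^Ty_k)_i(z[i]/x_k[i])^p-1$, which vanishes at $z=x_{k+1}$.
Hence $F(x_{k+1})\leq F(x_k)$.

\section{Analysis for Covering LPs: Proof of Theorem~\ref{thm:cover}}
\label{sec:cover}

We first show that no variable exceeds $n$ times its initial value.

\begin{lemma}
\label{lem:cap}
For $0\leq k<T$ and every $i$, we have $x_{k+1}[i]\leq u[i]=n\,x_0[i]$.
\end{lemma}

\begin{proof}
By~\eqref{eq:key} and the bound $(Ax_k)_j\geq A_{ji}x_k[i]$,
\[
\left(\frac{x_k[i]}{x_{k+1}[i]}\right)^p
=\sum_jA_{ji}(Ax_k)_j^p
\geq x_k[i]^p\sum_jA_{ji}^{p+1}
=\left(\frac{x_k[i]}{u[i]}\right)^p. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
For every $i$, the AM--GM inequality, \eqref{eq:key}, and Lemma~\ref{lem:cap} give, in this order,
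\[
(A^T\bar{y})_i=\frac1T\sum_{k=0}^{T-1}(A^Ty_k)_i
\geq\prod_{k=0}^{T-1}(A^Ty_k)_i^{1/T}
=\left(\frac{x_0[i]}{x_T[i]}\right)^{p/T}
\geq n^{-p/T}. \qedhere
\]
\end{proof}

\end{document}
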